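\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\mon}{\operatorname{mon}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\stay}{\mathrm{stay}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}
\newcommand{\gin}{\mathrm{in}}
\newcommand{\gout}{\mathrm{out}}
\newcommand{\smallpar}[1]{\medskip\noindent\textbf{#1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
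\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Interchange for Compositions of Tree Transducers:\\
Higher-Order Pushdown Automata\\ Do Not Accept the Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hartmanis and Shank showed in 1968 that no pushdown automaton accepts the
prime numbers, and asked for the weakest automaton that does. We prove that,
in every base $b\geq 2$, the primes do not form an indexed language and are
not accepted by a nondeterministic higher-order pushdown automaton of any
order. More precisely, a set of primes accepted by such an automaton has only
$N^{o(1)}$ elements below~$N$. The same holds for every set of numbers that
avoids a residue class modulo each of a positive proportion of the primes. In
particular, the squares are not accepted, nor are the values of any nonlinear
polynomial. The main technical result is an interchange theorem for the output
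languages of compositions of tree-walking tree transducers: such a language,
if it has exponential growth, contains exponentially large sets of strings in
which many small blocks of positions vary independently. It is derived from
the theorem of Engelfriet, Inaba, and Maneth that the intermediate trees of a
composition can be kept linear in the size of the output. A sieve argument
then shows that the digits of primes do not allow this much independence.
\end{abstract}

\tableofcontents

\section{Introduction}

Which machines can tell from the digits of a number whether it is prime?
Finite automata cannot~\cite{MinPap}. Neither can pushdown automata, because
no infinite set of primes is context-free~\cite{HarSha,Sch}. Linear bounded
automata can, and Hartmanis and Shank~\cite{HarSha} posed the problem of
finding the weakest automaton that accepts the primes.

A familiar range of one-way devices lies between the pushdown automaton and
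the linear bounded automaton. It starts with stack automata and nested stack
automata, the latter of which accept the indexed
languages~\cite{Aho68,Aho69}. It continues with the higher-order pushdown
automata~\cite{Mas}, whose store is a pushdown of pushdowns, nested to any
fixed depth. These accept the languages of the OI-hierarchy, which are also
generated by safe higher-order grammars~\cite{Dam,DamGoe}. As far as we know,
it has remained open whether any of these devices accepts the primes, and in
particular whether the primes are indexed. We prove that none of them does.

The classical proof pumps a single prime until it becomes composite. That
method meets a serious obstacle already for indexed grammars, where pumping
may produce the Fermat numbers $2^{2^j}+1$. To our knowledge it is not known
that infinitely many of those are composite. We therefore use the fact that
there are \emph{many} primes. For context-free languages, arguments of this
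kind are supplied by the interchange lemma~\cite{ORW}. Our main technical
result is an interchange theorem for the entire OI-hierarchy.

\smallpar{Interchange}
Call a set of strings of length $n$ a \emph{fine product} if the $n$ positions
can be divided into blocks of size at most $\sqrt n$ whose contents can be
chosen independently. Let $\mu_L(n)$ be the largest size of such a set
contained in the language $L$. We show that for every $L$ in the OI-hierarchy
there is a $k$ such that $L$ has at most
\[
2^{o(n)}\cdot\mu_L(n)^k
\]
strings of length $n$. Here $k$ is the number of tree-walking tree transducers
in a composition that generates $L$.

The starting point is the theorem on linear-bounded composition of Engelfriet,
Inaba, and Maneth~\cite{EIM}. It allows us to assume that every string of
length $n$ is produced through intermediate trees of size $O(n)$.
In~\cite{EIM} this yields upper bounds on time and space. We use it for a
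lower bound. A tree of size $O(n)$ can be cut into $\epsilon n$ pieces of
bounded size, and the roles of all these pieces can be described with few
bits. So a large fraction of the strings share one description, and this
description can be carried backwards through the composition.

One item cannot be described cheaply, namely the order in which a
nondeterministic transducer visits the pieces. It may cost $\log n$ bits per
visit. We do not record that order, but impose the order of one computation on
all computations with the same description. Different output strings may then
collapse into one. However, strings that collapse can all be produced from a
single input tree, and for a single input tree the context-free interchange
argument applies. In this way each transducer accounts for one factor
$\mu_L(n)$.

\smallpar{Sets of numbers}
Read as numbers, a fine product is a sumset $A_1+\cdots+A_r$ with many
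summands. If it consists of large primes, then it misses the class $0$ modulo
each small prime $q$, and so a typical summand meets only $O(q/r)$ classes.
With Gallagher's larger sieve~\cite{Gal} this just fails to give a
contradiction. We gain an arbitrarily large constant factor by passing to a
large base, which adds only one transducer to the composition. Each summand
then lives on few digits compared with the logarithm of its size, and this
forces it to have a large subset that meets far fewer classes.

The resulting theorem applies to every set that avoids a residue class modulo
each of a positive proportion of the primes. If the base-$b$ expansions of
such a set form a language of the OI-hierarchy, then the set has $N^{o(1)}$
elements below $N$. This excludes the primes and the ranges of nonlinear
polynomials. It also holds for the IO-hierarchy and, more generally, for the
output languages of compositions of macro tree transducers.

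\smallpar{Structure of the paper}
Section~\ref{sec:prelim} fixes notation for products and trees.
Section~\ref{sec:tt} recalls tree-walking tree transducers and states what we
need from~\cite{EIM}. Section~\ref{sec:gates} describes the computations of a
transducer on a tree that has been cut into pieces. The interchange theorem is
proved in Section~\ref{sec:inter}. Section~\ref{sec:sieve} contains the sieve
argument and can be read directly after Section~\ref{sec:prelim}. The two
parts are combined in Section~\ref{sec:primes}.

\smallpar{Remarks on the literature}
The closest earlier results are those of~\cite{HarSha,Sch} on primes, and the
theorem of P\'alv\"olgyi~\cite{Pal} that the range of a nonlinear polynomial
is not context-free, which answered a question of Shallit. P\'alv\"olgyi's
proof combines interchange with pumping. Pumping and shrinking lemmas for
indexed languages are given in~\cite{Hay,Gil,Smi}, and pumping at higher
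orders is studied in~\cite{AsaKob}. Linear-bounded composition goes back
to~\cite{Man,InaMan}. Our Lemma~\ref{lem:one} is the argument of~\cite{ORW}
with many cuts. The tables of Section~\ref{sec:gates} are a version of
Shepherdson's tables for two-way automata~\cite{She}. They extend the
information on silent computations that is used for pruning in~\cite{EIM} to
computations with a bounded amount of output.

The larger sieve was applied to sumsets of primes in~\cite{PSS}; see
also~\cite{DieEls}. Woods~\cite{Woo} used subset sums in the primes to prove
circuit lower bounds. The idea of improving a sieve bound by finding additive
structure modulo $q$ is taken from~\cite{GreHar,Sha}, and passing from a large
Fourier coefficient to a short progression is a standard device going back to
Freiman (see~\cite{TaoVu}). For the primes, our Theorem~\ref{thm:sieve} would
follow from the conjecture that $A_1+A_2$ contains a composite number whenever
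$A_1,A_2\subseteq[1,N]$ have at least $N^\delta$ elements and $N$ is
large~\cite[Conjecture~1.2]{Sha}. We know of no proof of that conjecture; the
recently announced solution of Ostmann's problem~\cite{Ope} concerns
decompositions of the set of all large primes. Our proofs use neither.

\section{Preliminaries}\label{sec:prelim}

We write $\#A$ for the cardinality of a set $A$, and $[m,n]$ for the set of
integers from $m$ to $n$. Logarithms are natural. As in~\cite{EIM}, the
composition $R\circ S$ of two relations applies $R$ first.

\smallpar{Strings and products}
Let $\Sigma$ be an alphabet. We view a string in $\Sigma^n$ as a mapping from
$[1,n]$ to $\Sigma$. For $P\subseteq\Sigma^n$ and $I\subseteq[1,n]$, the set
of restrictions to $I$ of the strings in $P$ is denoted $P|I$.

Let $I_1,\dots,I_r$ be a partition of $[1,n]$ into \emph{blocks}. A nonempty
set $P\subseteq\Sigma^n$ is a \emph{product} for this partition if, for all
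$w_1,\dots,w_r\in P$, the string that agrees with $w_j$ on $I_j$ for every $j$
is in $P$. In that case $\#P=\prod_j\#(P|I_j)$, and $P$ is also a product for
every coarser partition. We say that $P$ is a \emph{fine product} if it is a
product for a partition whose blocks have at most $\sqrt n$ elements. For
$L\subseteq\Sigma^*$ and $n\geq1$, let $\mu_L(n)$ be the largest cardinality
of a fine product contained in $L\cap\Sigma^n$, or $0$ if $L\cap\Sigma^n$ is
empty.

\begin{example}
Blocks need not be intervals. The set $\{ww\mid w\in\{0,1\}^\ell\}$ is a
product for the blocks $\{j,j+\ell\}$, $j\in[1,\ell]$. The set of all bit
strings of length $n\geq2$ with an even number of $1$'s is not a fine product.
But it contains one of size $2^{n-O(\sqrt n)}$, obtained by requiring an even
number of $1$'s in every block.
\end{example}

For $X\subseteq\nat$ and $b\geq2$, we denote by $\rep_b(X)$ the set of
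base-$b$ expansions of the positive elements of $X$, with the most significant
digit first and without leading zeros.

\smallpar{Trees and contexts}
Trees are finite and ordered. The set of trees over a ranked alphabet $\Gamma$
is $T_\Gamma$. A \emph{context} over $\Gamma$ is a tree over $\Gamma$ in which
some leaves, but not the root, are unlabeled \emph{holes}. Its \emph{rank} is
its number of holes. By the nodes of a context $p$ we mean its labeled nodes,
and its size $|p|$ is their number. A tree is a context of rank~$0$.

Let $Z$ be a tree, and for each node $z$ of $Z$ let $p_z$ be a context whose
rank is the number of children of $z$. Then $Z[p_z]$ is the tree obtained by
plugging $p_{z'}$ into the $j$-th hole of $p_z$ whenever $z'$ is the $j$-th
child of $z$. A string $w$ is represented by the monadic tree $\mon(w)=we$, in
which the letters have rank~$1$ and $e$ has rank~$0$.

We will cut trees by means of the following well-known fact.

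\begin{lemma}\label{lem:cut}
Let $Z$ be a tree in which every node has at most $m$ children, $m\geq1$.
Suppose that every node has a nonnegative weight of at most $\lambda$, where
$\lambda>0$, and that the total weight is $\omega$. Then $Z$ can be divided
into at most $2(m+1)\omega/\lambda+1$ connected parts, each of which has
weight at most $\lambda$ and at most $m$ edges leading down to other parts.
\end{lemma}

\begin{proof}
Proceed bottom-up. Mark a node if its subtree, without the subtrees of the
nodes marked earlier, has weight more than $\lambda$. This marks at most
$\omega/\lambda$ nodes, and every connected component of unmarked nodes has
weight at most $\lambda$. Next, close the set of marked nodes under least
common ancestors, which at most doubles it. Every component of unmarked nodes
now has at most one edge leading down to a marked node. Take as parts these
components and the individual marked nodes. The root of each component is
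either the root of $Z$ or a child of a marked node, which gives the bound.
\end{proof}

\section{Tree-Walking Tree Transducers}\label{sec:tt}

Our proofs work with a simple form of the tree-walking tree transducer. A
\emph{plain transducer} is a tuple $M=(\Gamma,\Delta,Q,q_0,R)$ with ranked
input and output alphabets $\Gamma$ and $\Delta$, a finite set $Q$ of states,
an initial state $q_0$, and a finite set $R$ of \emph{move rules} and
\emph{output rules}
\[
\tup{q,\sigma}\to\tup{q',\alpha}
\qquad\text{and}\qquad
\tup{q,\sigma}\to\delta(q_1,\dots,q_r).
\]
Here $\sigma\in\Gamma$, the symbol $\delta\in\Delta$ has rank $r$, and
$\alpha$ is $\stay$, $\up$, or $\down_j$ with $j$ at most the rank of
$\sigma$.

For $t\in T_\Gamma$, the computations of $M$ on $t$ are the derivations of a
regular tree grammar $G_t$. Its nonterminals are the \emph{configurations}
$\tup{q,v}$, where $q\in Q$ and $v$ is a node of $t$. If $v$ has label
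$\sigma$, then the two rules above give
\[
\tup{q,v}\to\tup{q',\alpha(v)}
\qquad\text{and}\qquad
\tup{q,v}\to\delta(\tup{q_1,v},\dots,\tup{q_r,v}),
\]
where $\alpha(v)$ is $v$, its parent, or its $j$-th child. A move up from the
root gives no rule. The translation $\tau_M$ consists of all
$(t,s)\in T_\Gamma\times T_\Delta$ such that $s$ can be derived in $G_t$ from
state $q_0$ at the root.

In a derivation tree we label every node with a nonterminal. A node at which
an output rule is applied is an \emph{output node}. The output nodes
correspond one-to-one to the nodes of the derived tree $s$. Every other node
has exactly one child, and so it \emph{lies on} an edge of $s$ or above the
root of $s$.

The tree-walking tree transducers of~\cite[Section~3]{EIM} may in addition
test the child number and any regular property of the current node. They may
also move in output rules and have several initial states. Let $\TT$ be the
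class of their translations, and $\TT^k$ the class of compositions of $k$ of
them. A \emph{relabeling} is a total deterministic transducer of this kind
that copies its input tree top-down and only changes labels. We use three
results of~\cite{EIM}, of which the first is the theorem on linear-bounded
composition.

\begin{proposition}\label{pro:eim}\leavevmode
\begin{enumerate}
\item[$(1)$] For every $\tau\in\TT^{k+1}$, $k\geq1$, there are
$\tau_1\in\TT$, $\tau_2\in\TT^k$, and a constant~$c$ such that
$\tau=\tau_1\circ\tau_2$ and for every $(t,s)\in\tau$ there is a tree $r$ with
$(t,r)\in\tau_1$, $(r,s)\in\tau_2$, and $|r|\leq c\,|s|$
\textup{\cite[Corollary~38]{EIM}}.
\item[$(2)$] Every translation in $\TT$ is a relabeling followed by a
transducer without regular tests \textup{\cite[Lemma~10]{EIM}}.
\item[$(3)$] A translation in $\TT$ followed by a relabeling is in $\TT$
\textup{\cite[Theorem~20]{EIM}}.
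\end{enumerate}
\end{proposition}

The second transducer in (2) can be taken to be plain. The relabeling can
write the child number of each node into its label, and extra states with move
rules take care of the other two features.

Let $\cL_k$ be the class of string languages $L$ such that, for some
$\tau\in\TT^k$, the image of the one-node tree $e$ under $\tau$ is
$\{\mon(w)\mid w\in L\}$. Let $\cL=\bigcup_{k\geq1}\cL_k$.

\begin{proposition}\label{pro:classes}
The class $\cL$ contains the yields of the images of regular tree languages
under compositions of tree-walking or macro tree transducers. It contains the
IO-hierarchy and the OI-hierarchy, and hence every language accepted by a
one-way nondeterministic higher-order pushdown automaton.
\end{proposition}

\begin{proof}
One transducer generates a given regular tree language from $e$, and one
transducer turns a tree into its yield; see the proofs
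of~\cite[Corollaries~64 and~51]{EIM}. Macro tree translations are in $\TT^2$
by~\cite[Lemma~27]{EIM}. This proves the first statement. The languages of
both hierarchies are yields of this kind, see~\cite{EngVog} and the paragraphs
before~\cite[Corollaries~52 and~59]{EIM}. Higher-order pushdown automata
accept exactly the languages of the OI-hierarchy~\cite{DamGoe}.
\end{proof}

Given plain transducers $M_1,\dots,M_k$ and a tree $t_0$, a \emph{chain} is a
sequence of trees $t_0,t_1,\dots,t_i$ with $i\leq k$ and
$(t_{j-1},t_j)\in\tau_{M_j}$ for all $j\in[1,i]$.

\begin{lemma}\label{lem:chain}
For every $L\in\cL_k$ there are plain transducers $M_1,\dots,M_k$, a one-node
tree $t_0$, and a constant $c\geq1$ such that
\begin{enumerate}
\item[$(a)$] every chain $t_0,\dots,t_k$ ends in $\mon(w)$ for some $w\in L$,
and
\item[$(b)$] for every nonempty $w\in L$ there is a chain $t_0,\dots,t_k$ with
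$t_k=\mon(w)$ and $|t_i|\leq c\,|w|$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau\in\TT^k$ generate $L$. By $k-1$ applications of
Proposition~\ref{pro:eim}(1) we can write $\tau=\tau_1\circ\cdots\circ\tau_k$
such that every $(t,s)\in\tau$ has a sequence of intermediate trees of size
$O(|s|)$. For $i=k,\dots,1$ in turn, write $\tau_i=\rho_i\circ\tau_{M_i}$ with
$\rho_i$ a relabeling and $M_i$ plain, and if $i>1$ replace $\tau_{i-1}$ by
$\tau_{i-1}\circ\rho_i$. This is possible by parts (2) and (3) of the
proposition. Put $t_0=\rho_1(e)$. The size bounds remain valid because
relabelings preserve size.
\end{proof}

In the next lemma it is important that the number of transducers does not
depend on $K$.

\begin{lemma}\label{lem:base}
If $\rep_b(X)\in\cL_k$, then $\rep_{b^K}(X)\in\cL_{k+1}$ for every $K\geq1$.
\end{lemma}

\begin{proof}
An additional transducer walks down the monadic tree and outputs one digit for
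every group of input digits. It guesses the length of the first group, between
$1$ and $K$, and checks that all later groups have length $K$.
\end{proof}

\section{Pieces and Gates}\label{sec:gates}

In this section we show that the computations of a plain transducer
$M=(\Gamma,\Delta,Q,q_0,R)$ that produce little output depend only on a
bounded amount of information about each piece of the input tree.

Let $u$ be a context over $\Gamma$ of rank $r$. We define a grammar $G(u)$.
Its nonterminals are the configurations $\tup{q,v}$ for the nodes $v$ of $u$,
the \emph{entries} $\gin(q,j)$, and the \emph{exits} $\gout(q,j)$, where
$q\in Q$ and $j\in[0,r]$. The rules for configurations are as in
Section~\ref{sec:tt}, with two changes. A move up from the root into state $q$
leads to $\gout(q,0)$, and a move down to the $j$-th hole leads to
$\gout(q,j)$. Furthermore, $G(u)$ has the rules $\gin(q,j)\to\tup{q,v_j}$,
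where $v_0$ is the root of $u$ and $v_j$ is the parent of the $j$-th hole for
$j\geq1$. Exits have no rules.

Now let $t=Y[u_y]$. We call the $u_y$ the \emph{pieces} of $t$. The grammar
$G(Y,u)$ is the disjoint union of the grammars $G(u_y)$, with the following
identifications. If $y'$ is the $j$-th child of $y$, then $\gout(q,j)$ of $y$
is $\gin(q,0)$ of $y'$, and $\gout(q,0)$ of $y'$ is $\gin(q,j)$ of $y$. The
entries and exits of all pieces are the \emph{gates}; they depend on $Y$ only.
Each gate is an entry of at most one piece. The initial nonterminal is the
gate $\gin(q_0,0)$ of the root of $Y$.

The only difference between $G(Y,u)$ and $G_t$ is that a computation passes
through a gate whenever it enters or leaves a piece. Hence $G(Y,u)$ generates
exactly the trees $s$ with $(t,s)\in\tau_M$.

For $D\geq1$, the \emph{$D$-table} of a context $u$ is the set of all pairs
$(\gamma,\zeta)$ such that $\gamma$ is an entry, $\zeta$ is a tree whose
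labels are output symbols and exits, at most $D$ of these labels are output
symbols, and $\gamma\Rightarrow^*\zeta$ in $G(u)$. For fixed $M$ and $D$,
contexts of bounded rank have only finitely many different $D$-tables,
whatever their size.

\begin{lemma}\label{lem:table}
For every node $y$ of $Y$, let $u_y$ and $u'_y$ have the same rank and the
same $D$-table. Let $\gamma$ be a gate, and let $\zeta$ be a tree labeled by
gates and by at most $D$ occurrences of output symbols. If
$\gamma\Rightarrow^*\zeta$ in $G(Y,u)$, then $\gamma\Rightarrow^*\zeta$ in
$G(Y,u')$.
\end{lemma}

\begin{proof}
Cut the derivation tree at all nodes labeled by a gate. Each fragment is a
derivation in one grammar $G(u_y)$, from an entry to a tree of exits and at
most $D$ output symbols. It is recorded in the $D$-table of $u_y$, and so it
can be replaced by a derivation of the same tree in $G(u'_y)$.
\end{proof}

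\section{Interchange}\label{sec:inter}

We now come to the main technical result.

\begin{theorem}\label{thm:inter}
Let $L\subseteq\Sigma^*$ be in $\cL_k$ and let $\epsilon>0$. For all
sufficiently large $n$,
\[
\#(L\cap\Sigma^n)\;\leq\;2^{\epsilon n}\cdot\mu_L(n)^k .
\]
\end{theorem}

A fine product with more than one element contains two strings that differ in
one block only. So we obtain at once that no language in $\cL$ is an
asymptotically good error-correcting code.

\begin{corollary}
Let $L\in\cL$. If, for all large $n$, any two strings of length $n$ in $L$
differ in more than $\sqrt n$ positions, then $L$ has $2^{o(n)}$ strings of
length $n$.
\end{corollary}

The proof of Theorem~\ref{thm:inter} takes three steps. We define templates,
bound the number of strings that a template can obtain from one input tree,
and then move templates backwards through the transducers. Throughout, $L$,
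$M_1,\dots,M_k$, $t_0$, and $c$ are as in Lemma~\ref{lem:chain}. We consider a
length $n$ for which $L\cap\Sigma^n$ is nonempty, and we write $\mu$ for
$\mu_L(n)$. For $i\in[0,k]$, let $K_i$ be the set of last trees of those
chains $t_0,\dots,t_i$ in which all trees have size at most $cn$. In
particular, $K_0=\{t_0\}$.

\subsection{Templates}

A \emph{frame} over a ranked alphabet $\Delta$ is a tree $Z$, whose nodes we
call \emph{slots}, with the following additional data.
\begin{itemize}
\item Every slot has a \emph{name}, which is a nonempty bit string. Slots with
the same name have the same number of children.
\item Every name $\nu$ has a \emph{width} $d(\nu)\in\nat$, with
$d(\nu)\leq\sqrt n$.
\item Every name $\nu$ has a \emph{menu}, which is a set of pairs $(p,x)$.
Here $x\in\Sigma^{d(\nu)}$, and $p$ is a context over $\Delta$ whose rank is
the number of children of the slots with name $\nu$.
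\end{itemize}
The \emph{cost} of the frame is the sum, over all slots, of the length of the
name. The menus do not count towards the cost. The frame has \emph{grain} $g$
if all contexts in its menus have size at most $g$.

A \emph{filling} chooses for each slot $z$ a pair $(p_z,x_z)$ from the menu of
its name. The \emph{tree} of the filling is $Z[p_z]$, and its \emph{text} is
the concatenation of the $x_z$ in pre-order. All texts have the same length
$d$, the total width of the slots.

A \emph{placement} is a mapping $\pi\colon\Sigma^d\to\Sigma^n$ that copies the
$d$ letters of its argument to $d$ prescribed distinct positions and puts
prescribed letters at the remaining positions. Thus $d\leq n$ and $\pi$ is
injective. A \emph{template} is a frame together with a placement.

A template $\cT$ over the output alphabet of $M_i$ is \emph{$i$-correct} if,
for every filling with tree $s$ and text $x$,
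\[
(s,\mon(\pi(x)))\in\tau_{M_{i+1}}\circ\cdots\circ\tau_{M_k}.
\]
For $i=k$ this means that $s=\mon(\pi(x))$. Intuitively, each slot controls
its own letters of the final string, whatever is chosen for the other slots.
The first $i$ transducers need not be able to produce the tree of a filling.
We therefore define, for an $i$-correct template $\cT$ and a tree
$t\in K_{i-1}$,
\begin{align*}
H(\cT)&=\{\pi(x)\mid \text{some filling has text $x$ and a tree $s\in K_i$}\},\\
H(\cT,t)&=\{\pi(x)\mid \text{some filling has text $x$ and a tree $s$ with
$(t,s)\in\tau_{M_i}$}\}.
\end{align*}
Both sets are contained in $L\cap\Sigma^n$ by Lemma~\ref{lem:chain}(a).

\subsection{One Input Tree}

On a fixed input tree a transducer is a regular tree grammar with $O(n)$
nonterminals, and the classical interchange argument applies.

\begin{lemma}\label{lem:one}
Let $i\in[1,k]$, $g\geq1$, and $\epsilon>0$. If $n$ is sufficiently large,
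then $\#H(\cT,t)\leq2^{\epsilon n}\mu$ for every $i$-correct template $\cT$ of
grain $g$ and every $t\in K_{i-1}$.
\end{lemma}

\begin{proof}
We may assume that $\cT$ has a filling. The number of children of a slot is
then bounded in terms of $g$ and $M_i$. Apply Lemma~\ref{lem:cut} to the
frame, with the widths as weights and $\lambda=\sqrt n$. This gives
$O(\sqrt n)$ connected parts, each of total width at most $\sqrt n$.

Consider a filling with tree $s$, and a derivation tree of $s$ for $M_i$ on
$t$. Each part corresponds to a context within $s$. For each part, note the
configuration at the output node that produces the root of that context. We
call this list of configurations the \emph{record} of the derivation. As
$|t|\leq cn$, there are $2^{O(\sqrt n\log n)}$ possible records.

Fix a record that occurs. Let $P\subseteq H(\cT,t)$ be the set of all $\pi(x)$
such that $x$ is the text of a filling whose tree has a derivation with this
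record. The letters contributed by one part are placed at no more than
$\sqrt n$ positions. We take these sets of positions as blocks, and each
remaining position as a block of its own.

To see that $P$ is a product for these blocks, choose for every part a filling
and a derivation with the given record. That derivation contains a fragment
which starts in the recorded configuration of the part and derives the context
of the part, with the recorded configurations of the parts directly below it
in the holes. These fragments fit together. Precede them by the moves from the
initial configuration to the first output node, taken from any of the
derivations. The result is a derivation with the given record for the filling
that agrees on each part with the filling chosen for that part.

Hence $\#P\leq\mu$. Since $H(\cT,t)$ is the union of the sets $P$ over all
records, the lemma follows.
\end{proof}

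\subsection{Many Input Trees}

The next lemma turns a template for the output trees of $M_i$ into one for its
input trees. Here the linear bound on the intermediate trees is essential.

\begin{lemma}\label{lem:many}
Let $i\in[2,k]$. For every $\epsilon>0$ there is an $\epsilon'>0$ such that
for every $g'\geq1$ there is a $g\geq1$ for which the following holds for all
sufficiently large~$n$. If $\cT$ is an $i$-correct template of grain $g'$ and
cost at most $\epsilon'n$, and $H(\cT)$ is nonempty, then there is an
$(i-1)$-correct template $\cU$ of grain $g$ and cost at most $\epsilon n$ with
\[
\#H(\cT)\;\leq\;2^{\epsilon n}\cdot\mu\cdot\#H(\cU).
\]
\end{lemma}

Before proving the lemma, we derive the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:inter}]
Put $\epsilon_1=\epsilon/k$. For $i=2,\dots,k$, apply Lemma~\ref{lem:many} to
$i$ and $\epsilon_{i-1}$, and let $\epsilon_i$ be the minimum of
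$\epsilon_{i-1}$ and the resulting $\epsilon'$.

Fix an integer $g>2/\epsilon_k$ and write $n=ag+r$ with $0\leq r<g$. The
template $\cT_k$ is a path of $a+1$ slots. The first $a$ slots have name $0$
and width $g$. Their menu pairs each $x\in\Sigma^g$ with the monadic context
that spells $x$. The last slot has name $1$, width $r$, and menu
$\{(\mon(x),x)\mid x\in\Sigma^r\}$. The placement is the identity. This
template is $k$-correct, has grain $g$, and has cost at most $\epsilon_kn$ for
large $n$. By Lemma~\ref{lem:chain}(b), $H(\cT_k)=L\cap\Sigma^n$.

Applying Lemma~\ref{lem:many} for $i=k,\dots,2$ we obtain a $1$-correct
template $\cT_1$, whose grain does not depend on $n$, such that
\[
\#(L\cap\Sigma^n)\leq(2^{\epsilon_1n}\mu)^{k-1}\cdot\#H(\cT_1).
\]
Since $H(\cT_1)\subseteq H(\cT_1,t_0)$, Lemma~\ref{lem:one} shows that
$\#H(\cT_1)\leq2^{\epsilon_1n}\mu$ for large~$n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
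Let $M=M_i$, and let $m\geq1$ bound the ranks of its input symbols. The
construction has an integer parameter $D$. We will choose $\epsilon'$, $D$,
and $g$, in this order, when we estimate the cost. Let $\cT$ have frame $Z$
and placement~$\pi$. We construct a template $(F_w,\pi_w)$ for every
$w\in H(\cT)$, and then select one of these templates.

So let $w\in H(\cT)$. Fix a filling $(p_z,x_z)$ of $\cT$, with tree $s$ and
text $x$, and a tree $t=t^w\in K_{i-1}$ such that $\pi(x)=w$, $|s|\leq cn$,
and $(t,s)\in\tau_M$. By Lemma~\ref{lem:cut}, with unit weights and
$\lambda=g$, we can write $t=Y[u_y]$ with at most $2(m+1)cn/g+1$ pieces, each
of size at most $g$ and rank at most $m$. Fix a derivation tree of $s$ in
$G(Y,u)$.

\smallpar{Segments}
A node of the derivation tree is a \emph{junction} if it is the root, or if it
is labeled by a gate and has more than $D$ output nodes below it. Cutting the
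derivation tree at the junctions divides it into \emph{segments}. Every
junction is the root of one segment and, unless it is the root of the whole
tree, a leaf of another. The junctions of a segment are its \emph{ends}. The
root of a segment is labeled by an entry of a unique node $y$ of $Y$, which we
call the \emph{owner} of the segment.

A \emph{shortcut} of $y$ is a rule $\gamma\to r$ such that $\gamma$ is an exit
of $y$, $r$ is a tree of output symbols with $|r|\leq D$, and
$\gamma\Rightarrow^*r$ in $G(Y,u)$. Let $E_y$ be the set of all shortcuts of
$y$. A segment with owner $y$ uses rules of $G(u_y)$ until it reaches an exit
of $y$. Either that node is a junction, and the segment ends there, or it has
at most $D$ output nodes below it. In the second case there is no junction
below it, and its subtree amounts to a shortcut. We may therefore regard the
segment as a derivation $\gamma\Rightarrow^*\zeta$ in $G(u_y)\cup E_y$, where
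$\gamma$ is an entry of $y$ and $\zeta$ consists of output symbols and exits
of $y$.

A segment is \emph{long} if it has more than $D$ output nodes, and
\emph{short} otherwise. There are at most $cn/D$ long segments. The segments
form a tree, in which every leaf other than the root is long. In any tree, the
sum over the inner nodes of the number of children minus one is the number of
leaves minus one. Hence the long segments together have at most $2cn/D$
children in this tree, and so they have at most $3cn/D$ ends.

\smallpar{Shapes}
Each end lies on an edge of $s$ or above its root. A slot $z$ of $Z$ is
\emph{split} if an end of some long segment lies on an edge that joins two
nodes of $p_z$. At most $3cn/D$ slots are split, and their contexts have at
most $3cg'n/D$ nodes in total. If $z$ is not split and a long segment outputs
one node of $p_z$, then it outputs all of them. In that case we say that the
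segment \emph{holds} $z$. A slot is held by at most one segment.

The \emph{shape} of a long segment $\gamma\Rightarrow^*\zeta$ is the pair
$(\gamma,\hat\zeta)$, where $\hat\zeta$ is obtained from $\zeta$ by
contracting $p_z$, for every slot $z$ that the segment holds, to a single node
labeled with the name of $z$. Entries and exits are written in the form
$\gin(q,j)$ and $\gout(q,j)$, without reference to the owner. Note that a
shape does not say where in $s$ the segment is located.

Let $(\gamma,\hat\zeta)$ be a shape, $E$ a set of shortcuts, and $u'$ a
context over the input alphabet of $M$. Choose for every node of $\hat\zeta$
that is labeled with a name a pair from the menu of that name. Let $\zeta'$ be
the result of substituting the chosen contexts into $\hat\zeta$, and let $x'$
be the concatenation of the chosen strings in pre-order. If there is such a
choice with $\gamma\Rightarrow^*\zeta'$ in $G(u')\cup E$, then we say that
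$u'$ \emph{realizes} the shape with shortcuts $E$ and string $x'$.

\smallpar{The frame $F_w$}
The \emph{load} of a node $y$ of $Y$ is the total width of the slots held by
the long segments that $y$ owns. We call $y$ \emph{heavy} if its load exceeds
$\sqrt n$, and \emph{light} otherwise. Since the loads add up to at most $n$,
there are at most $\sqrt n$ heavy nodes. The frame $F_w$ is the tree $Y$ with
the following names, widths, and menus. The first bit of a name tells the two
cases apart.
\begin{itemize}
\item The name of a heavy node $y$ encodes the context $u_y$. Its width is
$0$, and the only pair in its menu consists of $u_y$ and the empty string.
\item The name of a light node $y$ encodes the rank and the $D$-table of
$u_y$, the set $E_y$, and a list of the shapes of the long segments that $y$
owns, with one item per segment. Its width is the load of $y$. Let the list
have length~$\ell$. The menu consists of all pairs $(u',x'_1\cdots x'_\ell)$
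such that $u'$ has size at most $g$, has the given rank and $D$-table, and for
every $j\in[1,\ell]$ realizes the $j$-th shape with shortcuts $E_y$ and string
$x'_j$.
\end{itemize}
We use one encoding for all $w$. Since $\cT$, $D$, and $g$ are fixed, the
width and the menu of a name can be read off from the name itself. Hence
$F_w$ is determined by the tree $Y$ and its names. It has grain $g$.

The frame $F_w$ has a \emph{natural filling}. It consists of the pieces $u_y$,
each light one paired with the strings $x_z$ of the slots that its segments
hold, in the order given by its list of shapes. The tree of this filling is
$t^w$. We denote its text by $x^w$.

\smallpar{Cost}
A heavy name needs $O(g)$ bits. The rank, table, and shortcuts in a light name
need at most $C_D$ bits, where $C_D\geq1$ depends only on $M$ and~$D$. All
shapes together contain names of total length at most $\epsilon'n$, at most
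$3cg'n/D$ output symbols (which come from split slots), and at most $3cn/D$
entries and exits. As names are nonempty, brackets and separators add only a
constant factor. Thus there is a constant $C$, depending only on $M$ and $c$,
such that for $n\geq g$ the cost of $F_w$ is at most
\[
C\cdot\Bigl(\epsilon'n+\frac{g'n}{D}+\frac{C_D\,n}{g}+g\sqrt n\Bigr).
\]
Put $\epsilon'=\epsilon/(32C)$. Given $g'$, choose $D\geq g'/\epsilon'$ and
then $g\geq C_D/\epsilon'$. For large $n$ the cost of every $F_w$ is at most
$\epsilon n/8$.

\smallpar{The placement $\pi_w$}
The positions in a text of $F_w$ correspond one-to-one to the positions in $x$
that belong to slots held by segments with a light owner. Given a string $x'$
of the same length as $x^w$, let $\tilde x$ be obtained from $x$ by
overwriting those positions with the corresponding letters of $x'$, and put
$\pi_w(x')=\pi(\tilde x)$. Then $\pi_w$ is a placement and $\pi_w(x^w)=w$. We
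claim the following.
\begin{itemize}
\item[$(*)$] If $F_w$ has a filling with tree $t'$ and text $x'$, then $\cT$
has a filling with text $\tilde x$ whose tree $s'$ satisfies
$(t',s')\in\tau_M$.
\end{itemize}
Let $t'=Y[u'_y]$. For every $y$, the contexts $u_y$ and $u'_y$ have the same
$D$-table. By Lemma~\ref{lem:table}, every short segment and every shortcut
can be carried out in $G(Y,u')$, with the same result. The same is then true
of the long segments with a heavy owner $y$, because $u'_y=u_y$. For a long
segment with a light owner $y$, the menu provides a realization of its shape
by $u'_y$, with the appropriate substring of $x'$. It has the same entry and
the same sequence of exits as the segment, and its shortcuts can be carried
out in $G(Y,u')$.

Join all these derivations in the way in which the original segments were
joined. The result is a derivation in $G(Y,u')$ from the initial gate. It
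derives the tree $s'$ that is obtained from $s=Z[p_z]$ by replacing $p_z$, for
every slot $z$ held by a segment with a light owner, by the context chosen for
$z$ in the realization. These choices, together with the old pairs $(p_z,x_z)$
at the other slots, form a filling of $\cT$ with tree $s'$ and text
$\tilde x$. This proves $(*)$. As $\cT$ is $i$-correct, it follows that every
template $(F_w,\pi_w)$ is $(i-1)$-correct.

\smallpar{Counting}
A tree with names of total length at most $\epsilon n/8$ can be written with
bits and brackets as a string of length at most $3\epsilon n/8$ over four
letters. So, for large $n$, there are at most $2^{7\epsilon n/8}$ different
frames $F_w$. Choose a set $W\subseteq H(\cT)$ on which $F_w$ is one and the
same frame $F$, with
\[
\#W\geq2^{-7\epsilon n/8}\cdot\#H(\cT).
\]
The placements $\pi_w$ may still differ, and so different strings in $W$ may
have the same text $x^w$. Suppose that $v,w\in W$ and $x^v=x^w$. The natural
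filling of $F_v$ is then a filling of $F_w$ with tree $t^v$ and text $x^w$.
By $(*)$, applied to $w$,
\[
w=\pi_w(x^w)\in H(\cT,t^v).
\]
Thus, by Lemma~\ref{lem:one}, for large $n$ at most $2^{\epsilon n/8}\mu$
strings in $W$ share any one text. Consequently there are at least
$2^{-\epsilon n}\cdot\#H(\cT)/\mu$ different texts $x^w$ with $w\in W$.

Finally, pick any $v\in W$ and put $\cU=(F,\pi_v)$. For every $w\in W$ the
natural filling of $F_w$ is a filling of $\cU$, and its tree $t^w$ is in
$K_{i-1}$. So $\pi_v(x^w)\in H(\cU)$. Since $\pi_v$ is injective, this gives
the required bound.
\end{proof}

\section{Sieved Sets}\label{sec:sieve}

From now on the letter $q$ denotes a prime. We call a set $X\subseteq\nat$
\emph{sieved} if there are a set $\cQ$ of primes and a constant $\kappa$,
$0<\kappa\leq1$, such that
\begin{enumerate}
\item[(S1)] $\sum_{q\in\cQ,\;q\leq z}(\log q)/q\geq\kappa\log z$ for all
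sufficiently large $z$, and
\item[(S2)] for every $q\in\cQ$, some residue class modulo $q$ contains no
element of $X$ greater than $q$.
\end{enumerate}
Recall Mertens' estimate $\sum_{q\leq z}(\log q)/q=\log z+O(1)$ and
Chebyshev's bound $\sum_{q\leq z}\log q\leq2z$; see, e.g.,~\cite{MonVau}. In
view of the first, (S1) says that $\cQ$ contains a positive proportion of the
primes.

We show that, in a large base, a sieved set contains no large fine products.

\begin{theorem}\label{thm:sieve}
Let $X$ be sieved and let $0<h\leq1$. There is a $B_0$ such that for every
base $B\geq B_0$ the language $L=\rep_B(X)$ satisfies $\mu_L(n)<B^{hn}$ for
all sufficiently large $n$.
\end{theorem}

The proof needs three lemmas. For a set $A$ of integers, let $\nu_q(A)$ be the
number of residue classes modulo $q$ that $A$ meets. The first lemma is
Gallagher's larger sieve~\cite{Gal}, in the form in which we use it.

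\begin{lemma}\label{lem:gallagher}
If $A\subseteq[0,N]$ and $\#A\geq z\geq2$, then
$\sum_{q\leq z}(\log q)/\nu_q(A)\leq\log N+2$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, at least $(\#A)^2/\nu_q(A)-\#A$ ordered
pairs of distinct elements of $A$ are congruent modulo $q$. For each pair of
distinct elements, the sum of $\log q$ over the primes that divide their
difference is at most $\log N$. Hence
$\sum_{q\leq z}(\log q)\,(1/\nu_q(A)-1/\#A)\leq\log N$, and Chebyshev's bound
completes the proof.
\end{proof}

\subsection{Cores}

For a finite nonempty set $A$ of integers and $j\geq1$, let $A^{(j)}$ be the
set of all sums of $j$ differences $a-a'$ with $a,a'\in A$. For an integer
$T\geq2$, a \emph{$(T,j)$-core} of $A$ is a nonempty subset $A'\subseteq A$
such that
\[
(T-1)j\cdot(a-a')\in A^{(2j)}\qquad\text{for all }a,a'\in A'.
\]
Intuitively, the differences within a core are about $T/2$ times shorter than
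those within $A$. For instance, a subinterval of relative length $1/T$ is a
core of an interval. The next lemma shows that a set of numbers that uses few
digit positions has a large core. The loss in size does not depend on the
base.

\begin{lemma}\label{lem:core}
Let $B,T\geq2$ be integers and let $I\subseteq\nat$ have $\ell$ elements. Let
$A$ be a nonempty set of numbers of the form $\sum_{i\in I}a_iB^i$ with
$a_i\in[0,B-1]$. Then, for some $j\leq T^B$, the set $A$ has a $(T,j)$-core
with at least $\#A/(2T)^\ell$ elements.
\end{lemma}

\begin{proof}
Every element of $A^{(j)}$ has the form $\sum_{i\in I}c_iB^i$ with integers
$|c_i|\leq j(B-1)$. Thus $\#A^{(j)}\leq(2jB)^\ell$. Since $2B\leq2^B$, this
gives $\#A^{(T^B)}\leq(2T)^{B\ell}$. Hence one of the $B$ numbers
$j=1,T,\dots,T^{B-1}$ satisfies
\[
\#A^{(Tj)}\leq(2T)^\ell\cdot\#A^{(j)}.
\]
Fix $a_0\in A$. For every $a\in A$, the translate
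$(T-1)j\cdot(a-a_0)+A^{(j)}$ is contained in $A^{(Tj)}$. By averaging, some
integer belongs to the translates of at least $\#A/(2T)^\ell$ elements $a$.
Let $A'$ be the set of these elements. For $a,a'\in A'$, the number
$(T-1)j\cdot(a-a')$ is a difference of two elements of $A^{(j)}$, and so it is
in $A^{(2j)}$.
\end{proof}

Suppose that a sum of $8m$ sets misses a residue class modulo $q$. By the
Cauchy--Davenport theorem, most of the sets meet $O(1+q/m)$ classes. For their
cores we can replace $q/m$ by an arbitrarily small multiple of it.

\begin{lemma}\label{lem:modq}
Let $0<\alpha\leq1$, and let $m\geq1$ and $T\geq2+2/\alpha^3$ be integers. Let
$A_1,\dots,A_{8m}$ be finite nonempty sets of integers such that
$A_1+\cdots+A_{8m}$ misses a residue class modulo $q$. For each $i$, let
$A'_i$ be a $(T,j_i)$-core of $A_i$ with $Tj_i\leq\alpha^2m$. Then
$\nu_q(A'_i)<1+\alpha q/m$ for more than $4m$ indices $i$.
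\end{lemma}

\begin{proof}
Suppose that $\nu_q(A'_i)\geq1+\alpha q/m$, and hence
$\nu_q(A_i)\geq1+\alpha q/m$, for $4m$ indices $i$. Divide these indices into
four groups of $m$. In this proof sumsets are taken in $\Z/q\Z$. Let $S_1$,
$S_2$, and $S_3$ be the sums of the sets $A_i$ in the first three groups. The
Cauchy--Davenport theorem~\cite[Theorem~5.4]{TaoVu} states that
$\#(U+V)\geq\min\{q,\#U+\#V-1\}$ for nonempty $U,V\subseteq\Z/q\Z$. So each of
$S_1,S_2,S_3$ has at least $\alpha q$ elements.

Add the $m$ sets of the fourth group to $S_1$, one at a time. One of these
steps increases the cardinality by at most $q/m$. Let $S$ be the set before
that step and $A_i$ the set that is added. Then
\[
\#S\geq\alpha q,\qquad \#(S+A_i)\leq\#S+q/m,\qquad S+S_2+S_3\neq\Z/q\Z .
\]
The last statement holds because $S+S_2+S_3$ is a sum of some of the sets
$A_1,\dots,A_{8m}$, with distinct indices.

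We first find a large Fourier coefficient of $S$. Write
$\chi(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$, and for $U\subseteq\Z/q\Z$ put
$\widehat U(\xi)=q^{-1}\sum_{x\in U}\chi(\xi x/q)$. Let
$\beta,\beta_2,\beta_3\geq\alpha$ be the densities of $S,S_2,S_3$. If
$y\notin S+S_2+S_3$, then
\[
\sum_{\xi\in\Z/q\Z}\widehat S(\xi)\,\widehat{S_2}(\xi)\,
\widehat{S_3}(\xi)\,\chi(-\xi y/q)=0 .
\]
The term for $\xi=0$ is $\beta\beta_2\beta_3$. By the Cauchy--Schwarz
inequality and Parseval's identity, the sum of the other terms has absolute
value at most $\max_{\xi\neq0}|\widehat S(\xi)|\cdot\sqrt{\beta_2\beta_3}$. So
we can fix a $\xi\neq0$ with
$|\widehat S(\xi)|\geq\beta\sqrt{\beta_2\beta_3}\geq\alpha^2$.

Next we show that multiplication by $\xi$ maps $A_i$ into a short interval.
Let $a,a'\in A_i$. Both $S+a$ and $S+a'$ are contained in $S+A_i$, and so
their symmetric difference has at most $2q/m$ elements. Comparing their
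Fourier coefficients at $\xi$, we obtain
\[
|\widehat S(\xi)|\cdot|\chi(\xi(a-a')/q)-1|\leq2/m .
\]
Let $\|\theta\|$ be the distance from $\theta$ to the nearest integer. Since
$|\chi(\theta)-1|\geq4\|\theta\|$, it follows that
\begin{equation}\label{eq:short}
\|\xi(a-a')/q\|\leq\eta\quad\text{for all }a,a'\in A_i,
\qquad\text{where }\eta=\frac1{2\alpha^2m}.
\end{equation}

The core is mapped into a much shorter interval. Let $a,a'\in A'_i$, and put
$\theta=\xi(a-a')/q$ and $J=(T-1)j_i$. As $J(a-a')$ is a sum of $2j_i$
differences of elements of $A_i$, inequality~\eqref{eq:short} gives
$\|J\theta\|\leq2j_i\eta$. It also gives $J\|\theta\|\leq J\eta\leq1/2$, which
implies $\|J\theta\|=J\|\theta\|$. Therefore
\[
\|\theta\|\leq\frac{2\eta}{T-1}=\frac1{(T-1)\alpha^2m}<\frac{\alpha}{2m}.
\]
Thus all residues $\xi a$ with $a\in A'_i$ are at distance less than
$\alpha q/(2m)$ from one of them. Since $\xi$ is invertible modulo $q$, we
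conclude that $\nu_q(A'_i)<1+\alpha q/m$. This contradicts the choice of the
four groups.
\end{proof}

\subsection{Products of Digits}

\begin{proof}[Proof of Theorem~\ref{thm:sieve}]
Let $\cQ$ and $\kappa$ be as in (S1) and (S2). Put
\[
\alpha=\kappa h^2/1000,\qquad T=\lceil2+2/\alpha^3\rceil,\qquad
B_0=(2T)^{12/h}.
\]
Fix $B\geq B_0$. Suppose that, for arbitrarily large $n$, the language
$\rep_B(X)$ contains a fine product $P$ of strings of length $n$ with
$\#P\geq B^{hn}$.

By merging blocks we may assume that every block has between $\sqrt n$ and
$3\sqrt n$ positions. There are then at most $\sqrt n$ blocks. Call a block
$I$ \emph{rich} if $\#(P|I)\geq B^{h\sqrt n/2}$. The other blocks together
contribute a factor of at most $B^{hn/2}$ to $\#P$, and each rich block
contributes at most $B^{3\sqrt n}$. So at least $h\sqrt n/6$ blocks are rich.
Put
\[
m=\lfloor h\sqrt n/48\rfloor\qquad\text{and}\qquad z=B^{h\sqrt n/4},
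\]
and select $8m$ rich blocks $I_1,\dots,I_{8m}$. Let $A_i$ be the set of
contributions of block $I_i$ to the value of a string, that is,
\[
A_i=\Bigl\{\,\sum_{j\in I_i}w(j)B^{n-j}\Bigm| w\in P\Bigr\}.
\]
Fix the digits outside the selected blocks as in some string of $P$, and let
$a_0$ be their contribution. Since $P$ is a product, all numbers in
$a_0+A_1+\cdots+A_{8m}$ belong to $X$. They are at least $B^{n-1}$, which
exceeds $z$ for large $n$. By (S2), the set $A_1+\cdots+A_{8m}$ misses a
residue class modulo every $q\in\cQ$ with $q\leq z$.

By Lemma~\ref{lem:core}, each $A_i$ has a $(T,j_i)$-core $A'_i$ with
$j_i\leq T^B$ and
\[
\#A'_i\geq B^{h\sqrt n/2}/(2T)^{3\sqrt n}\geq z ,
\]
where we used that $(2T)^3\leq B^{h/4}$. For large $n$ we have
$T^{B+1}\leq\alpha^2m$, and so Lemma~\ref{lem:modq} applies. Let $\cQ'$ be the
set of all $q\in\cQ$ with $m/\alpha\leq q\leq z$. For each $q\in\cQ'$, more
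than $4m$ indices $i$ satisfy $\nu_q(A'_i)<2\alpha q/m$, and hence
\[
\sum_{i=1}^{8m}\frac1{\nu_q(A'_i)}\geq\frac{2m^2}{\alpha q}.
\]
Now apply Lemma~\ref{lem:gallagher} to each $A'_i\subseteq[0,B^n]$, add the
$8m$ inequalities, and divide by $8m$. This gives
\begin{equation}\label{eq:final}
\frac{m}{4\alpha}\sum_{q\in\cQ'}\frac{\log q}{q}\;\leq\;n\log B+2 .
\end{equation}
By (S1) and Mertens' estimate, the sum in~\eqref{eq:final} is at least
$\kappa\log z-O(\log n)$. As $n$ tends to infinity, the left-hand side is
therefore at least
\[
(1-o(1))\cdot\frac{h\sqrt n}{192\,\alpha}\cdot\frac{\kappa h\sqrt n\log B}{4}
=(1-o(1))\cdot\frac{1000}{768}\cdot n\log B .
\]
This contradicts~\eqref{eq:final} for large $n$.
\end{proof}

\section{Primes and Polynomials}\label{sec:primes}

Theorems~\ref{thm:inter} and~\ref{thm:sieve} together give our main result.

\begin{theorem}\label{thm:main}
Let $X\subseteq\nat$ be sieved and let $b\geq2$. If $\rep_b(X)\in\cL$, then
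$\#(X\cap[1,N])=O(N^\delta)$ for every $\delta>0$.
\end{theorem}

\begin{proof}
Let $\rep_b(X)\in\cL_k$ and $0<\delta\leq1$. Put $h=\delta/(2k+2)$, and let
$B$ be a power of $b$ that is at least the number $B_0$ of
Theorem~\ref{thm:sieve}. By Lemma~\ref{lem:base}, the language $L=\rep_B(X)$
is in $\cL_{k+1}$. Apply Theorem~\ref{thm:inter} to $L$ with
$\epsilon=\delta/2$. For all large $n$, the number of strings of length $n$ in
$L$ is at most
\[
2^{\delta n/2}\cdot\mu_L(n)^{k+1}\leq B^{\delta n/2}\cdot B^{(k+1)hn}
=B^{\delta n}.
\]
Summing over $n\leq1+\log N/\log B$ gives the result.
\end{proof}

\begin{corollary}\label{cor:primes}
Let $b\geq2$ and $\delta>0$, and let $X$ be a set of primes with
$\#(X\cap[1,N])\geq N^\delta$ for infinitely many $N$. Then
$\rep_b(X)\notin\cL$. In particular, the base-$b$ expansions of the primes do
not form an indexed language, belong to no level of the IO-hierarchy or the
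OI-hierarchy, and are not accepted by a one-way nondeterministic higher-order
pushdown automaton of any order.
\end{corollary}

\begin{proof}
Every set of primes is sieved: take all primes as $\cQ$, take $\kappa=1/2$,
and take the class $0$ in (S2). Now apply Theorem~\ref{thm:main} and
Proposition~\ref{pro:classes}. There are more than $\sqrt N$ primes below $N$
for all large $N$.
\end{proof}

The next corollary extends the theorem of~\cite{Pal} from the context-free
languages to all of $\cL$. The simplest case is the set of squares.

\begin{corollary}\label{cor:poly}
Let $f$ be a polynomial of degree $d\geq2$ with rational coefficients such
that $f(\nat)\subseteq\nat$. Then $\rep_b(f(\nat))\notin\cL$ for every
$b\geq2$.
\end{corollary}

\begin{proof}
The set $f(\nat)$ has $\Omega(N^{1/d})$ elements below $N$, so it suffices to
show that it is sieved. Let $\cQ$ consist of the primes $q\equiv1\pmod d$ that
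divide neither a denominator of $f$ nor the numerator of its leading
coefficient $a$. Condition (S1) holds by Mertens' estimate for arithmetic
progressions~\cite{MonVau}.

For (S2) we use Hermite's classical argument. Let $q\in\cQ$ and $r=(q-1)/d$.
In $\Z/q\Z$, the sum $\sum_xx^j$ is $0$ for $0\leq j<q-1$ and is $-1$ for
$j=q-1$. Hence $\sum_xf(x)^r=-a^r\neq0$, whereas $\sum_yy^r=0$. So $f$ does
not permute $\Z/q\Z$, and its values miss a residue class.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} and its corollaries remain true if the least
significant digit is written first, or if leading zeros are allowed. One more
transducer converts either notation into ours.
\end{remark}

\begin{remark}
The conclusion of Theorem~\ref{thm:main} cannot be strengthened to finiteness:
the powers of~$2$ form a sieved set, and their binary expansions form a
regular language. For sets of primes, finiteness does hold in the context-free
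case~\cite{HarSha,Sch}. Proving it for indexed languages would show that there
are infinitely many composite Fermat numbers, because the language
$\{10^{2^j-1}1\mid j\geq j_0\}$ is indexed for every $j_0$.
\end{remark}

\section{Conclusion}

We have shown that the automaton asked for by Hartmanis and Shank is not to be
found among the one-way stack automata, nested stack automata, or higher-order
pushdown automata. Our method says nothing about two-way devices, and it does
not touch their conjecture that recognizing the primes requires linear space.

The proof counts strings of equal length, and so it needs a base $b\geq2$. We
do not know whether the unary language $\{a^p\mid p\text{ is prime}\}$ lies
outside $\cL$.

The proof also depends on linear-bounded composition, and hence on safety.
Unsafe higher-order grammars, which correspond to collapsible pushdown
automata, can generate languages that are not context-sensitive~\cite{Uez},
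and such languages are not in $\cL$ by~\cite[Theorem~67]{EIM}. Does an
analogue of Theorem~\ref{thm:inter} hold for those grammars? A positive answer
would exclude the primes there too, provided that the exponent does not grow
with $K$ when the base $b$ is replaced by $b^K$.

Finally, we do not know whether the exponent $k$ in Theorem~\ref{thm:inter} is
necessary, or whether every language of exponential growth in $\cL$ contains
exponentially large products with blocks of bounded size.

\begin{thebibliography}{99}

\bibitem{Aho68} A.~V. Aho. Indexed grammars---an extension of context-free
grammars. \emph{J. ACM} 15 (1968), 647--671.

\bibitem{Aho69} A.~V. Aho. Nested stack automata. \emph{J. ACM} 16 (1969),
383--406.

\bibitem{AsaKob} K. Asada and N. Kobayashi. Pumping lemma for higher-order
languages. In \emph{Proc. ICALP 2017}.

\bibitem{Dam} W. Damm. The IO- and OI-hierarchies. \emph{Theoret. Comput.
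Sci.} 20 (1982), 95--207.

\bibitem{DamGoe} W. Damm and A. Goerdt. An automata-theoretical
characterization of the OI-hierarchy. \emph{Inform. and Control} 71 (1986),
1--32.

\bibitem{DieEls} R. Dietmann and C. Elsholtz. Hilbert cubes in arithmetic
sets. arXiv:1510.05260, 2015.

\bibitem{EIM} J. Engelfriet, K. Inaba, and S. Maneth. Linear-bounded
composition of tree-walking tree transducers: linear size increase and
complexity. \emph{Acta Inform.} 58 (2021), 95--152.

\bibitem{EngVog} J. Engelfriet and H. Vogler. High level tree transducers and
iterated pushdown tree transducers. \emph{Acta Inform.} 26 (1988), 131--192.

\bibitem{Gal} P.~X. Gallagher. A larger sieve. \emph{Acta Arith.} 18 (1971),
77--81.

\bibitem{Gil} R.~H. Gilman. A shrinking lemma for indexed languages.
\emph{Theoret. Comput. Sci.} 163 (1996), 277--281.

\bibitem{GreHar} B. Green and A.~J. Harper. Inverse questions for the large
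sieve. \emph{Geom. Funct. Anal.} 24 (2014), 1167--1203.

\bibitem{HarSha} J. Hartmanis and H. Shank. On the recognition of primes by
automata. \emph{J. ACM} 15 (1968), 382--389.

\bibitem{Hay} T. Hayashi. On derivation trees of indexed grammars: an
extension of the $uvwxy$-theorem. \emph{Publ. RIMS Kyoto Univ.} 9 (1973),
61--92.

\bibitem{InaMan} K. Inaba and S. Maneth. The complexity of tree transducer
output languages. In \emph{Proc. FSTTCS 2008}.

\bibitem{Man} S. Maneth. The complexity of compositions of deterministic tree
transducers. In \emph{Proc. FSTTCS 2002}.

\bibitem{Mas} A.~N. Maslov. Multilevel stack automata. \emph{Problems Inform.
Transmission} 12 (1976).

\bibitem{MinPap} M. Minsky and S. Papert. Unrecognizable sets of numbers.
\emph{J. ACM} 13 (1966), 281--286.

\bibitem{MonVau} H.~L. Montgomery and R.~C. Vaughan. \emph{Multiplicative
Number Theory I: Classical Theory}. Cambridge University Press, 2007.

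\bibitem{ORW} W. Ogden, R.~J. Ross, and K. Winklmann. An ``interchange lemma''
for context-free languages. \emph{SIAM J. Comput.} 14 (1985), 410--415.

\bibitem{Ope} OpenAI. The additive indecomposability of the primes. Preprint,
\texttt{github.com/openai/math}, September 2026.

\bibitem{Pal} D. P\'alv\"olgyi. The range of non-linear natural polynomials
cannot be context-free. arXiv:1901.03913, 2019.

\bibitem{PSS} C. Pomerance, A. S\'ark\"ozy, and C.~L. Stewart. On divisors of
sums of integers, III. \emph{Pacific J. Math.} 133 (1988), 363--379.

\bibitem{Sch} M.~P. Sch\"utzenberger. A remark on acceptable sets of numbers.
\emph{J. ACM} 15 (1968), 300--303.

\bibitem{Sha} X. Shao. On an inverse ternary Goldbach problem. \emph{Amer. J.
Math.} 138 (2016); arXiv:1404.6022.

\bibitem{She} J.~C. Shepherdson. The reduction of two-way automata to one-way
automata. \emph{IBM J. Res. Develop.} 3 (1959), 198--200.

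\bibitem{Smi} T. Smith. On infinite words determined by indexed languages.
arXiv:1406.3373, 2014.

\bibitem{TaoVu} T. Tao and V. Vu. \emph{Additive Combinatorics}. Cambridge
University Press, 2006.

\bibitem{Uez} Y. Uezato. Unsafe higher-order recursion schemes can generate
non-context-sensitive word languages. arXiv:2612.15314, 2026.

\bibitem{Woo} A.~R. Woods. Subset sum ``cubes'' and the complexity of
primality testing. \emph{Theoret. Comput. Sci.} 322 (2004), 203--219.

\end{thebibliography}

\end{document}
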